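# Squared eigenfunctions and the spectrum of linearized integrable equations expanded around an arbitrary bounded solution

Claude

*Autonomous unpublished manuscript*

**Abstract**

The $n\times n$ Ablowitz-Kaup-Newell-Segur (AKNS) hierarchy is linearized around an arbitrary bounded smooth solution. No decay, periodicity or stationarity is assumed, and nothing is required of the Lax spectrum. For a class of Hermitian reductions containing the focusing and defocusing nonlinear Schrödinger (NLS) and Manakov hierarchies and the $N$-wave equations, it is proved that no exponential instability escapes the squared eigenfunctions. Off the imaginary axis, the spectrum of the linearization operator consists, up to sign, of the exponents of the bounded squared eigenfunctions of the solution and of the limits of its translates. Any positive growth rate of the linearized flow is attained by one of them. For stationary solutions, the result holds on the imaginary axis too, except at the origin, and needs no reduction. For almost periodic solutions of the NLS hierarchy, the growth rate is expressed through two Lyapunov exponents of the Lax pair.

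## 1. Introduction

The stability of a solution of an integrable equation, and its response to perturbations, are governed by the linearized equation. Products of solutions of the Lax pair, called squared eigenfunctions, solve this equation [1], and the basic question is whether they account for all of its behavior. For decaying solutions with generic scattering data they do. Completeness relations were obtained by Kaup [2] for the Zakharov-Shabat problem, by Sachs [3] for the Schrödinger problem, and by several authors for larger systems [4, 5]. Yang [6] showed that the linearization operators of the AKNS and Korteweg-de Vries (KdV) hierarchies commute with the recursion operator. He deduced that these complete sets are the eigenfunctions of the linearization operators of a whole hierarchy. The solution in [6] is required to vanish at infinity, and non-vanishing solutions are only mentioned as a possible extension.

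Much less is known without decay, although squared eigenfunctions are the standard tool there too. Expansions exist in special settings, such as perturbations with the period of a periodic background [7, 8] and perturbations of the Peregrine wave [9]. For periodic traveling waves, it has been checked family by family that squared eigenfunctions give the whole stability spectrum, usually by counting solutions of an ordinary differential equation [10, 11]. Recent examples are [12], where the recursion operator is also used, and [13]. Upsal and Deconinck [14] pointed out that a general proof was lacking even for stationary solutions of the $2\times2$ hierarchy.

When the solution depends on time in an essential way, there is no ordinary differential equation whose solutions can be counted. Degasperis, Lombardo and Sommacal [15] set up the method for arbitrary solutions of $n\times n$ systems, and Pelinovsky [16] used it to compute instability rates of double-periodic NLS waves. Neither work proves that no instability is missed. Haragus and Pelinovsky [17] left completeness open for breathers. The issue is a real one: Grinevich and Santini [18] found unstable modes of the Akhmediev breather that an earlier list of squared eigenfunctions had omitted.

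In this article, we prove that the squared eigenfunctions determine the unstable spectrum and the growth rate for an *arbitrary bounded* solution. The starting point is the commutability used in [6], but we use no completeness relation. Instead, we let the recursion operator act on the approximate eigenfunctions of the linearization operator, and show that it is bounded there. Its integral in $x$, which diverges on a non-decaying background, is replaced by an integral in $t$, which converges because of the exponential growth. Its derivative in $x$ is controlled because high frequencies cannot grow exponentially. A bounded operator has an approximate eigenvalue, and this number turns out to be the spectral parameter of a squared eigenfunction.

Several ingredients are borrowed. The commutability goes back to the theory of hereditary symmetries [19], and determining the integration constants of a recursion operator from a conservation law is an idea of Guthrie [20]. Spaces of sequences of approximate eigenvectors were introduced by Berberian [21]. Passing to bounded solutions on the hull is the method of Mañé and of Sacker and Sell (see [22]).

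## 2. Spectrum of linearization operators for the matrix AKNS hierarchy

Let $J=-i\,\mathrm{diag}(\alpha_1,\dots,\alpha_n)$, where the $\alpha_a$ are real and not all equal, and let $e_k$ be the spectral projectors of $J$. We split a matrix $X$ into its block-diagonal part $X^d=\sum_k e_kXe_k$ and its off-diagonal part $X^o=X-X^d$. The map $\mathrm{ad}_J=[J,\cdot\,]$ is invertible on off-diagonal matrices. Put $U=\zeta J+Q$ and $D_x=\partial_x-[U,\cdot\,]$.

For any matrix function $Q$ there are formal series $P_k=e_k+O(\zeta^{-1})$, whose coefficients are polynomials in $Q$ and its $x$-derivatives, such that
$$D_xP_k=0,\qquad P_k^2=P_k. \tag{2.1}$$
Indeed, the equation $W_x=UW-W(\zeta J+H)$ determines order by order a block-diagonal series $H$ and a series $W$ with $W-I=O(\zeta^{-1})$ off-diagonal [23], and we take $P_k=We_kW^{-1}$. We will use the following uniqueness property of Laurent series $Y$ in $\zeta^{-1}$. If $\tilde P_k=e_k+O(\zeta^{-1})$, then
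$$D_xY=0,\quad P_kY+Y\tilde P_k=Y\quad\Longrightarrow\quad Y=0. \tag{2.2}$$
To see this, note that the leading coefficient $y$ of $Y$ commutes with $J$ by the first equation. The second then gives $(2e_k-I)y=0$, so $y=0$.

Choose polynomials $\Omega_k(\zeta)$ of maximal degree $N\ge1$, and write
$$R=\sum_k\Omega_kP_k=V+\zeta^{-1}Z+O(\zeta^{-2}),$$
with $V$ polynomial in $\zeta$. From $D_xR=0$ we get $D_xV=[J,Z]$. The matrix AKNS hierarchy is the family of equations
$$Q_t=[J,Z] \tag{2.3}$$
for off-diagonal $Q$. Eq. (2.3) is the compatibility condition of the Lax pair
$$\psi_x=U\psi,\qquad \psi_t=V\psi, \tag{2.4}$$
and it says that $D_x$ commutes with $D_t=\partial_t-[V,\cdot\,]$. Moving and rotating frames are included, through the linear and constant terms of the $\Omega_k$.

To treat general, time-periodic and stationary solutions together, we let $t$ range over a set $\mathbb T$ which is $\mathbb R$, or $\mathbb R/T\mathbb Z$, or a single point (in which case $\partial_t=0$). Now suppose that $Q$ is any solution of Eq. (2.3) on $\mathbb R\times\mathbb T$ that is bounded together with all its derivatives. Its *hull* $\mathcal H$ is the closure of its space-time translates under locally uniform convergence of all derivatives. The hull is compact and consists of solutions. We make one of two assumptions.

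**(A)** $Q^\dagger=-KQK$ with $K=\mathrm{diag}(\epsilon_1,\dots,\epsilon_n)$, $\epsilon_a=\pm1$, and the $\Omega_k$ have imaginary coefficients. For $\alpha_a\ne\alpha_b$, the product $\epsilon_a\epsilon_b$ depends only on $|\alpha_a-\alpha_b|$. We call $\lambda\in\mathbb C$ *admissible* if $\mathrm{Re}\,\lambda\neq0$.

**(B)** $\mathbb T$ is a point, and the coefficients of $\zeta^N$ in the $\Omega_k$ are distinct. We call $\lambda$ *admissible* if $\lambda\ne0$.

Assumption (A) covers $K=I$ with any $J$. It also covers the defocusing scalar, vector and matrix NLS hierarchies, where $K=iJ$, and the $N$-wave equations with any $K$ when the numbers $|\alpha_a-\alpha_b|$, $a<b$, are distinct.

We denote by $Z'f$, $V'f$, $P_k'f$ the derivatives of $Z$, $V$, $P_k$ with respect to $Q$ in the direction $f$. The linearization operator is
$$Lf=f_t-[J,Z'f]=D_tf-D_x(V'f). \tag{2.5}$$
This formula makes sense for every matrix function $f$. As an operator, $L=\partial_t-A$ acts on complex off-diagonal functions, and $A$ is a differential operator in $x$ of order at most $N$. Let $\|\cdot\|_s$ be the norm of $L^2(\mathbb T;H^s(\mathbb R))$, and let $H^\infty=\bigcap_sH^s(\mathbb R\times\mathbb T)$. We take the closure of $L$ from $H^\infty$ in $L^2$, and set
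$$\sigma=\{\lambda: L+\lambda\text{ is not invertible}\},\qquad \sigma_{ap}=\Big\{\lambda:\inf_{u\neq0}\frac{\|(L+\lambda)u\|_0}{\|u\|_0}=0\Big\}.$$

Let $\mathcal E$ be the set of $\lambda$ for which, for some $\zeta\in\mathbb C$ and some solution in $\mathcal H$, the equations
$$D_xM=0,\qquad (D_t+\lambda)M=0 \tag{2.6}$$
have a bounded solution $M\ne0$ on $\mathbb R\times\mathbb T$. In that case $e^{\lambda t}M=\Psi C\Psi^{-1}$, where $\Psi$ is a fundamental matrix of (2.4) and $C$ is constant. So $e^{\lambda t}M$ is a spatially bounded squared eigenfunction with exponent $\lambda$.

The aim of this section is to prove the following.

> **Theorem.** Assume (A) or (B). For every admissible $\lambda$,
> $$\lambda\in\sigma_{ap}\iff\lambda\in\mathcal E,\qquad\qquad \lambda\in\sigma\iff\lambda\in\mathcal E\cup(-\mathcal E). \tag{2.7}$$
> If (A) holds and $\mathbb T=\mathbb R$, the equation $Lf=0$ has a propagator $\mathcal U(t,t')$ on $L^2(\mathbb R)$, and its growth rate is
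> $$\mu\equiv\lim_{\tau\to\infty}\frac1\tau\log\sup_t\|\mathcal U(t+\tau,t)\|=\max\big(\{0\}\cup\mathrm{Re}\,\mathcal E\big). \tag{2.8}$$

We first derive the commutability relation in the form we need, and then an estimate for high frequencies. The two inclusions in (2.7) come next, and (2.8) last.

*Commutability.* For any smooth matrix function $G$ and any $\lambda$, define
$$f=-[J,G],\qquad g=[Q,G]-G_x,\qquad E=(\partial_t+\lambda)G+Z'f. \tag{2.9}$$
We claim that, for all $\zeta$,
$$D_xG=\zeta f-g, \tag{2.10}$$
$$(D_t+\lambda)G=V'(\zeta f-g)+E, \tag{2.11}$$
$$(L+\lambda)f=-[J,E],\qquad (L+\lambda)g=[Q,E]-E_x. \tag{2.12}$$
Eq. (2.10) is immediate. Linearizing (2.1) gives
$$D_x(P_k'f)=[f,P_k],\qquad P_k(P_k'f)+(P_k'f)P_k=P_k'f.$$
Hence $Y=P_k'(\zeta f-g)-[G,P_k]$ satisfies the hypotheses of (2.2) with $\tilde P_k=P_k$, and vanishes. It follows that $R'(\zeta f-g)=[G,R]$. The polynomial part of this identity is $V'(\zeta f-g)+Z'f=[G,V]$, which is (2.11). By (2.5), (2.10) and (2.11),
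$$(L+\lambda)(\zeta f-g)=(D_t+\lambda)D_xG-D_x\big((D_t+\lambda)G-E\big)=D_xE.$$
Comparing powers of $\zeta$ gives (2.12).

Now work with formal pseudo-differential operators $\sum_{j\le j_0}c_j(x,t)\partial_x^j$, whose coefficients are bounded with all derivatives. For off-diagonal $f$, the conditions $-[J,G]=f$ and $([Q,G]-G_x)^d=0$ have the unique solution $G=\Gamma f$. This defines the recursion operator $\Lambda$:
$$\Gamma f=-\mathrm{ad}_J^{-1}f-\partial_x^{-1}[Q,\mathrm{ad}_J^{-1}f]^d,\qquad \Lambda f=[Q,\Gamma f]-(\Gamma f)_x. \tag{2.13}$$
Note that $\Lambda=\mathrm{ad}_J^{-1}\partial_x+{}$terms of order $\le0$. The derivation of (2.12) is algebraic, so it applies to $G=\Gamma f$ and $g=\Lambda f$, read as operators in $f$. Take $\lambda=0$. Since $Lg$ is off-diagonal, (2.12) shows first that $E=\Gamma Lf$, and then that
$$L\Lambda=\Lambda L. \tag{2.14}$$
This is the matrix form of the relation in [6].

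We also need the Hamiltonian structure. Let $P=P_k$, $Y=P'f$ and $\tilde Y=P'\tilde f$. Since $[P,[P,Y]]=Y$, and likewise for $\tilde Y$,
$$\partial_x\,\mathrm{tr}\big(P[Y,\tilde Y]\big)=\mathrm{tr}(\tilde fY)-\mathrm{tr}(f\tilde Y).$$
So $Z'$ is symmetric for the pairing $\int\mathrm{tr}(f\tilde f)\,dx$. As $\mathrm{ad}_J^{-1}$ is antisymmetric,
$$\beta(Af,\tilde f)+\beta(f,A\tilde f)=0,\qquad \beta(f,\tilde f)=\int\mathrm{tr}(\tilde f\,\mathrm{ad}_J^{-1}f)\,dx. \tag{2.15}$$

*High frequencies.* We show next that, for admissible $\lambda$ and every integer $s$,
$$\|u\|_s\le C_s\big(\|(L+\lambda)u\|_s+\|u\|_{s-1}\big),\qquad u\in H^\infty. \tag{2.16}$$

Assume (B). The recursion contained in (2.1) shows that the leading part of $Af$ is $[C_N,(\mathrm{ad}_J^{-1}\partial_x)^Nf]$, where $C_N$ is the coefficient of $\zeta^N$ in $\sum\Omega_ke_k$. Thus $A$ is elliptic with a constant leading coefficient, and (2.16) follows.

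Assume (A), and put $X^\star=-KX^\dagger K$, acting coefficientwise on series. Property (2.2), applied to $P_k+P_k^\star$ with $\tilde P_k=-P_k^\star$, gives $P_k^\star=-P_k$ whenever $Q^\star=Q$. Hence $Z^\star=Z$, and $A$ commutes with $\star$. Replacing $\tilde f$ by $\tilde f^\star$ in (2.15), we obtain
$$\langle SAf,\tilde f\rangle+\langle Sf,A\tilde f\rangle=0,\qquad (Sf)_{ab}=\frac{\epsilon_a\epsilon_b}{\alpha_a-\alpha_b}f_{ab}, \tag{2.17}$$
where $\langle\cdot,\cdot\rangle$ is the $L^2$ inner product. The Hermitian map $S$ is indefinite. However, by (A), its sign $\Sigma_0=\mathrm{sgn}\,S$ is a polynomial in $\mathrm{ad}_J^{-1}$. We now correct $\Sigma_0$ so that it commutes with $L$.

Conjugating $\Lambda$ by $1+w\,\partial_x^{-j}$, $j\ge1$, adds $[w,\mathrm{ad}_J^{-1}]\partial_x^{1-j}$ and terms of lower order. The spectra of $\mathrm{ad}_J^{-1}$ on the two eigenspaces of $\Sigma_0$ are disjoint. So $w$ can be chosen to remove the part of the coefficient of $\partial_x^{1-j}$ that anticommutes with $\Sigma_0$. Doing this for $j=1,2,\dots$ conjugates $\Lambda$ to an operator that commutes with $\Sigma_0$. Conjugating $\Sigma_0$ back gives a formal operator
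$$\Sigma=\Sigma_0+O(\partial_x^{-1}),\qquad \Sigma^2=1,\qquad [\Sigma,\Lambda]=0.$$
By (2.14), the formal operator $[L,\Sigma]$ commutes with $\Lambda$ and anticommutes with $\Sigma$. Its leading coefficient therefore commutes with $\mathrm{ad}_J^{-1}$, hence with $\Sigma_0$, and also anticommutes with $\Sigma_0$. That coefficient must vanish, so $[L,\Sigma]=0$. Consequently $B_s=\Sigma\Lambda^{2s}$ commutes with $L$ for every integer $s$.

Truncate these series, and replace $\partial_x^{-j}$ by a smooth Fourier multiplier equal to $(ik)^{-j}$ for $|k|\ge1$. This turns $B_s$ and $\Lambda$ into pseudo-differential operators in $x$, for which we keep the same letters. An operator of order $j$ maps $H^{s+j}$ to $H^s$, uniformly in $t$ [24, Section 18.1]. With enough terms retained, $[L,B_s]$ has order at most $2s-1$, and $[L,\Lambda]$ has order at most $-1$. (The statement about $\Lambda$ holds under (B) as well.)

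The principal symbol of $SB_s$ on the entry $(a,b)$ is $|\alpha_a-\alpha_b|^{-1-2s}k^{2s}$. Hence
$$\mathrm{Re}\langle SB_su,u\rangle\ge c\|u\|_s^2-C\|u\|_s\|u\|_{s-1}.$$
By (2.17), with inner products taken over $\mathbb R\times\mathbb T$,
$$2\,\mathrm{Re}\lambda\,\langle SB_su,u\rangle=\langle SB_s(L+\lambda)u,u\rangle+\langle SB_su,(L+\lambda)u\rangle+\langle S[L,B_s]u,u\rangle .$$
The right side is at most $C\|u\|_s(\|(L+\lambda)u\|_s+\|u\|_{s-1})$ in modulus. This proves (2.16). In both cases, iterating (2.16) gives
$$\|u\|_s\le C_s\big(\|(L+\lambda)u\|_s+\|u\|_0\big),\qquad s\ge0. \tag{2.18}$$

Under (A), the same calculation at fixed $t$ is an energy estimate. For large $C$, the quantity $\mathrm{Re}\langle SB_su,u\rangle+C\|u\|^2_{H^{s-N}}$ is equivalent to $\|u\|_{H^s}^2$, and its time derivative is bounded by a multiple of $\|u\|_{H^s}(\|u\|_{H^s}+\|Lu\|_{H^s})$. This holds for all integers $s$, and the formal adjoint of $L$ is $-SLS^{-1}$. The usual duality argument [24, Section 23.1] then yields a propagator $\mathcal U(t,t')$ on every $H^s$, with norm at most $C_se^{C_s|t-t'|}$. The group
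$$(e^{-\tau L}u)(t)=\mathcal U(t,t-\tau)\,u(t-\tau)$$
leaves $H^\infty$ invariant, so its generator is the closed operator $-L$. By (2.15), it preserves $\int_{\mathbb T}\beta\,dt$.

Thus the transpose of the closed operator $L$ is $-\mathrm{ad}_J^{-1}L\,\mathrm{ad}_J$. Under (B), the same is true by (2.15) and ellipticity. A closed, densely defined operator is invertible exactly when it and its transpose are bounded below. Therefore $\sigma=\sigma_{ap}\cup(-\sigma_{ap})$, and only the first equivalence in (2.7) needs proof.

*Squared eigenfunctions lie in the spectrum.* Let $M\neq0$ be a bounded solution of (2.6) for some $\tilde Q\in\mathcal H$, and let $\tilde L$ be the linearization at $\tilde Q$. All derivatives of $M$ are bounded. With $G=M$, Eqs. (2.10) and (2.11) give $E=0$. So $f=-[J,M]$ satisfies $(\tilde L+\lambda)f=0$ by (2.12). Also $f\ne0$: otherwise $E=0$ would read $(\partial_t+\lambda)M=0$, which has no nonzero bounded solution for admissible $\lambda$.

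Let $u=wf$ with $w=\exp(-\varepsilon\sqrt{1+x^2+t^2})$, omitting $t$ if $\mathbb T\ne\mathbb R$. Every derivative of $w$ is $O(\varepsilon w)$, so $\|(\tilde L+\lambda)u\|_0\le C\varepsilon\|u\|_N$. Moreover,
$$\|u\|_N^2\le\|u\|_0\|u\|_{2N},\qquad \|u\|_{2N}\le C/\varepsilon,\qquad \|u\|_0\ge c>0.$$
Hence $\|(\tilde L+\lambda)u\|_0\le C\varepsilon^{1/2}\|u\|_0$. We may approximate $u$ by a compactly supported function, and $\tilde Q$ on its support by a translate of $Q$. This gives $\lambda\in\sigma_{ap}$.

*Approximate eigenvalues come from squared eigenfunctions.* Let $\lambda\in\sigma_{ap}$ be admissible. We construct $M$ in three steps.

The first step is to show that, for every $s\ge0$,
$$\inf_{0\ne u\in H^\infty}\|(L+\lambda)u\|_s/\|u\|_s=0. \tag{2.19}$$
This holds for $s=0$. Assume it for some $s$, and let $\Theta=(1-i\Lambda/\rho)^{-1}$ with $\rho$ large. The operator $\mathrm{ad}_J^{-1}\partial_x$ is elliptic and self-adjoint on $H^s$, and $\Lambda$ differs from it by an operator of order zero. So $\Theta$ preserves $H^\infty$, and
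$$\|\Theta u\|_s\le2\|u\|_s,\qquad \|\Theta u\|_{s+1}\le C\rho\|u\|_s,\qquad \|\Theta u-u\|_{s-1}\le C\rho^{-1}\|u\|_s.$$
The first bound also holds with $s+1$ in place of $s$. Since $[L,\Theta]=i\rho^{-1}\Theta[L,\Lambda]\Theta$, we get $\|[L,\Theta]u\|_{s+1}\le C\rho^{-1}\|u\|_s$.

Choose $u$ with $\|u\|_s=1$ and $\|(L+\lambda)u\|_s\le\rho^{-2}$. By (2.16), $\|u\|_{s-1}\ge c>0$. Then
$$\|\Theta u\|_{s+1}\ge\|\Theta u\|_{s-1}\ge c-C/\rho,\qquad \|(L+\lambda)\Theta u\|_{s+1}\le C/\rho .$$
Letting $\rho\to\infty$ proves (2.19) for $s+1$.

The second step produces the spectral parameter. Call a sequence *null* if it tends to zero in every norm $\|\cdot\|_s$. Let $\mathcal N$ be the space of off-diagonal sequences $\mathbf f=(f_j)$ in $H^\infty$ such that $\|f_j\|_0$ is bounded and $(L+\lambda)f_j$ is null. Put $|\mathbf f|=\limsup\|f_j\|_0$, and identify sequences whose difference has $|\cdot|=0$. By (2.18),
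$$\limsup_{j\to\infty}\|f_j\|_s\le C_s|\mathbf f|,\qquad \mathbf f\in\mathcal N. \tag{2.20}$$
By (2.18) and (2.19), there are $f_j$ with $\|f_j\|_0=1$ and $\|(L+\lambda)f_j\|_j\le1/j$. So $\mathcal N$ is a nonzero normed space.

For admissible $\lambda$, the Fourier multiplier $(\partial_t+\lambda)^{-1}$ is bounded in each $\|\cdot\|_s$ and preserves $H^\infty$. Given $\mathbf f\in\mathcal N$, we replace the definition of $\Gamma$ in (2.13) by
$$G_j=-\mathrm{ad}_J^{-1}f_j-(\partial_t+\lambda)^{-1}(Z'f_j)^d, \tag{2.21}$$
and define $g_j$ and $E_j$ by (2.9). Then $E_j^d=0$ and $E_j^o=-\mathrm{ad}_J^{-1}(L+\lambda)f_j$, so $E_j$ is null. By (2.12), $(L+\lambda)g_j$ is null as well.

The block-diagonal part of $(L+\lambda)g_j$ is $(\partial_t+\lambda)g_j^d$. Hence $g_j^d$ is null, and so is
$$(L+\lambda)g_j^d=(\partial_t+\lambda)g_j^d-[J,Z'g_j^d].$$
It follows that $(L+\lambda)g_j^o$ is null. Thus $\hat\Lambda\mathbf f=(g_j^o)$ defines a linear operator on $\mathcal N$. It is *bounded*, by (2.20).

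The extension of $\hat\Lambda$ to the completion of $\mathcal N$ has a nonempty compact spectrum. Let $\zeta$ be a boundary point of this spectrum. Then $\zeta$ is an approximate eigenvalue: for each $\varepsilon>0$, there is $\mathbf f\in\mathcal N$ with $|\mathbf f|=1$ and $|\zeta\mathbf f-\hat\Lambda\mathbf f|\le\varepsilon$. Applying (2.20) to $\zeta\mathbf f-\hat\Lambda\mathbf f$ gives $\limsup\|\zeta f_j-g_j\|_s\le C_s\varepsilon$ for every $s$. We insert this into (2.10) and (2.11), and note that $\|G_j\|_0\ge c\|f_j\|_0$. The conclusion is that, for this fixed $\zeta$,
$$\inf_{0\ne G\in H^\infty}\frac{\|D_xG\|_0+\|(D_t+\lambda)G\|_0}{\|G\|_0}=0. \tag{2.22}$$

The third step turns (2.22) into an exact solution. Divide $\mathbb R\times\mathbb T$ into cells labeled by $p$. These are the unit squares if $\mathbb T=\mathbb R$, and the sets $[p,p+1]\times\mathbb T$ otherwise. Let $b(p)$ and $d(p)$ be the $L^2$ norms on the cell $p$ of $G$ and of the pair $(D_xG,(D_t+\lambda)G)$. Fix an integer $m\ge1$, and suppose that for every $p$
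$$b(p)\le\tfrac12\max_{|p'-p|\le m}b(p')+m\max_{|p'-p|\le m}d(p'). \tag{2.23}$$
Since $b$ is bounded, iteration gives
$$b(p)\le m\sum_{j\ge0}2^{-j}\max_{|p'-p|\le(j+1)m}d(p').$$
Therefore $\|b\|_{\ell^2}\le C_m\|d\|_{\ell^2}$, with $C_m$ independent of $G$. By (2.22), inequality (2.23) must fail for some $G$ at some $p$.

We translate that cell to the origin and normalize. This gives a function $M_m$, associated with a translate $Q_m$ of $Q$, such that $b(0)=1$, while $b(p)<2$ and $d(p)<1/m$ for $|p|\le m$. These bounds control the first derivatives of $M_m$ in $L^2_{loc}$. Along a subsequence, $Q_m$ converges in $\mathcal H$, and $M_m$ converges in $L^2_{loc}$ by Rellich's theorem.

The limit $M$ solves (2.6). It has norm 1 on one cell and norm at most 2 on every cell. Since (2.6) consists of ordinary differential equations with bounded smooth coefficients, $M$ is smooth and bounded. Thus $\lambda\in\mathcal E$, and (2.7) is proved.

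*The growth rate.* Assume (A) with $\mathbb T=\mathbb R$. The norm of $e^{-\tau L}$ is $\sup_t\|\mathcal U(t+\tau,t)\|$, so $\mu$ is the growth bound of this group. Multiplication by $e^{i\theta t}$ conjugates $L$ to $L+i\theta$. Hence $\sigma$ is a union of vertical lines, and the norm of the resolvent is constant on vertical lines.

The Gearhart-Prüss theorem states that the growth bound of a semigroup on a Hilbert space is the infimum of those $a$ for which the resolvent exists and is uniformly bounded in $\mathrm{Re}\,\lambda>a$ [25, Theorem V.1.11]. Here it gives $\mu=\sup\mathrm{Re}\,\sigma$. By (2.17), $\mathcal U^{-1}=S^{-1}\mathcal U^*S$, so $\mu\ge0$. If $\mu>0$, then $\mu$ is a boundary point of $\sigma$. It therefore lies in $\sigma_{ap}$, and so in $\mathcal E$. Conversely, every admissible $\lambda\in\mathcal E$ lies in $\sigma$, so $\mathrm{Re}\,\lambda\le\mu$. This proves (2.8) and completes the proof of the theorem. $\square$

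The theorem becomes a finite-dimensional formula when $Q$ has a period $\ell$ in $x$ and is periodic or stationary in $t$. The hull then consists of the translates of $Q$. Let $\Psi(0,0)=I$ and $\mathcal X=\Psi(\ell,0)$. Put $\mathcal Y=\Psi(0,T)$ in the time-periodic case, and $\mathcal Y=V|_{x=0}$ in the stationary case. The matrices $\mathcal X$ and $\mathcal Y$ commute. Let $(\xi_a(\zeta),\eta_a(\zeta))$, $1\le a\le n$, be their joint eigenvalues.

A matrix $C=M(0,0)$ gives a bounded solution of (2.6) on $\mathbb R\times\mathbb T$ exactly when two conditions hold. First, $\mathcal X^jC\mathcal X^{-j}$ is bounded for $j\in\mathbb Z$. Second, $\mathcal YC\mathcal Y^{-1}=e^{\lambda T}C$ in the periodic case, or $[\mathcal Y,C]=\lambda C$ in the stationary case. Such matrices form a subspace invariant under conjugation by $\mathcal X$. If this subspace is nonzero, it contains an eigenvector of the conjugation, and the eigenvalue has modulus one.

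In the periodic case, variation of constants shows that $\lambda\in\sigma$ exactly when $e^{\lambda T}$ is in the spectrum of $\mathcal U(T,0)$. So under (A), away from the unit circle,
$$\mathrm{spec}\,\mathcal U(T,0)=\{\eta_a(\zeta)/\eta_b(\zeta):\ \zeta\in\mathbb C,\ |\xi_a(\zeta)|=|\xi_b(\zeta)|\}. \tag{2.24}$$
Under (B), away from the origin,
$$\mathrm{spec}\,A=\{\eta_a(\zeta)-\eta_b(\zeta):\ \zeta\in\mathbb C,\ |\xi_a(\zeta)|=|\xi_b(\zeta)|\}. \tag{2.25}$$
Eq. (2.24) shows that the procedure used in [16] finds the entire unstable spectrum of a double-periodic wave. In (2.25), $|\xi_a|$ need not equal 1 when $n\ge3$. This agrees with the observation in [15] that the relevant set of $\zeta$ then differs from the Lax spectrum.

## 3. Growth rates of linearized equations for the NLS hierarchy

For $n=2$ the results are more explicit. Take
$$J=-i\sigma_3,\qquad Q=\begin{pmatrix}0&q\\ r&0\end{pmatrix},\qquad \Omega_2=-\Omega_1,$$
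so that $U$ and $V$ are traceless. Assumption (A) means $r=-q^*$ (focusing) or $r=q^*$ (defocusing), with $\Omega_1$ having imaginary coefficients. The choice $\Omega_1=-2i\zeta^2$ gives the NLS equation $iq_t+q_{xx}-2q^2r=0$.

Let $M$ be a bounded solution of (2.6) with $\lambda$ admissible. The trace and determinant of $e^{\lambda t}M$ are constant, so they vanish. Hence $e^{\lambda t}M=\psi\psi^\perp$ at the origin for some vector $\psi$, where $\psi^\perp=(-\psi_2,\psi_1)$. If $\psi$ is continued as a solution of (2.4), both sides satisfy the same equations and agree everywhere. Thus
$$[J,e^{\lambda t}M]=-2i\begin{pmatrix}0&\psi_1^2\\ \psi_2^2&0\end{pmatrix},\qquad |\psi(x,t)|^2\le Ce^{t\,\mathrm{Re}\lambda}. \tag{3.1}$$
These are the squared eigenfunctions of [1, 6].

For a stationary solution, with arbitrary $q$ and $r$, we obtain
$$\mathrm{spec}\,A\setminus\{0\}=\big\{\pm2\sqrt{-\det V(\zeta)}:\ \zeta\in\sigma_{\rm Lax}\big\}\setminus\{0\}. \tag{3.2}$$
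Here $\sigma_{\rm Lax}$ is the set of $\zeta$ for which $\psi_x=U\psi$ has a nonzero bounded solution for some member of $\mathcal H$. The determinant of $V$ is independent of $x$, since $V_x=[U,V]$.

To verify (3.2), note that a $t$-independent $M$ forces $\psi=e^{\lambda t/2}\varphi(x)$, with $\varphi$ bounded and $V\varphi=\frac\lambda2\varphi$. Conversely, the bounded solutions of $\varphi_x=U\varphi$ form a $V$-invariant space. If it is nonzero, it contains an eigenvector $\varphi$ of $V$, and $M=\varphi\varphi^\perp$ solves (2.6). Away from the origin, Eq. (3.2) is the surjectivity left open in [14], now for every bounded stationary solution.

From here on, assume (A) with $\mathbb T=\mathbb R$. Let $\Psi(p;\tilde Q)$, $p=(x,t)$, be the fundamental matrix of (2.4) for $\tilde Q\in\mathcal H$, normalized by $\Psi(0)=I$. Define
$$a(p,\tilde Q)=\log\|\Psi(p;\tilde Q)\|,\qquad h(p)=\lim_{s\to\infty}\frac1s\max_{\tilde Q\in\mathcal H}a(sp,\tilde Q).$$
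The limit exists by subadditivity, and $h(-p)=h(p)$ because $\det\Psi=1$. The numbers $\gamma(\zeta)=h(1,0)$ and $\delta(\zeta)=h(0,1)$ are the spatial and temporal Lyapunov exponents of the Lax pair.

Our second objective is the following formula. *If $\mathcal H$ carries only one translation-invariant probability measure $\nu$, then*
$$\mu=2\max\big(\{0\}\cup\{\delta(\zeta):\ \zeta\in\mathbb C,\ \gamma(\zeta)=0\}\big). \tag{3.3}$$
The hypothesis holds for every solution that is almost periodic in $(x,t)$, and in particular for the smooth quasi-periodic finite-gap solutions.

We first show that, for each $p$,
$$s^{-1}a(sp,\tilde Q)\to h(p)\quad\text{for }\nu\text{-almost every }\tilde Q. \tag{3.4}$$
The argument adapts the uniform subadditive ergodic theorem [26] to two commuting flows. Write $\tilde Q_{p'}$ for the translate of $\tilde Q$ by $p'$. Compatibility of (2.4) gives
$$\Psi(p;\tilde Q_{p'})\Psi(p';\tilde Q)=\Psi(p';\tilde Q_p)\Psi(p;\tilde Q),$$
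and hence $|a(p,\tilde Q_{p'})-a(p,\tilde Q)|\le C|p'|$. By Kingman's theorem, the limit in (3.4) exists almost everywhere. It is invariant under all translations, so it equals the constant $h_0=\inf_ss^{-1}\int a(sp,\cdot)\,d\nu$. Clearly $h_0\le h(p)$.

Fix $s$ with $\int a(sp,\cdot)\,d\nu\le s(h_0+\varepsilon)$. Since $\nu$ is unique, there is a $\rho$ such that the average of $a(sp,\tilde Q_{p'})$ over $|p'|\le\rho$ is at most $s(h_0+2\varepsilon)$, for every $\tilde Q$. Averaging over $p'$ and using subadditivity,
$$a(jsp,\tilde Q)\le C\rho+js(h_0+2\varepsilon)$$
for all $j\ge1$ and all $\tilde Q$. So $h(p)\le h_0$, which proves (3.4).

Next we show that if $\gamma>0$, then $h(p)=0$ for some $p=(x,t)$ with $t\ne0$. By (3.4) and Oseledets' theorem, for almost every $\tilde Q$ there is a solution $\psi\neq0$ of (2.4) that decays as $x\to+\infty$. It decays at every $t$, and it is unique up to a factor. Hence $\nabla\log|\psi|(p)=\phi(\tilde Q_p)$ for a bounded measurable function $\phi:\mathcal H\to\mathbb R^2$.

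Choose $p\ne0$ orthogonal to $\int\phi\,d\nu$. By Birkhoff's theorem, $s^{-1}\log|\psi(sp)|$ converges almost everywhere. The limit is invariant under all translations, because $\log|\psi|$ is Lipschitz. So it equals $p\cdot\int\phi\,d\nu=0$. On the other hand, by (3.4) and Oseledets' theorem, every nonzero solution has exponent $h(p)$ or $-h(p)$ along $p$. Thus $h(p)=0$, and $t\ne0$ since $\gamma>0$.

Now suppose $\mu>0$. By (2.8) and (3.1), for some $\zeta$ there is a solution $\psi\ne0$ with $|\psi|^2\le Ce^{\mu t}$ on the whole plane. Since $\|\Psi^{-1}\|=\|\Psi\|$, this gives $h(x,t)\ge\mu|t|/2$ for all $(x,t)$. By the last paragraph $\gamma(\zeta)=0$, and also $2\delta(\zeta)\ge\mu$.

Conversely, suppose $\gamma(\zeta)=0$ and $\delta=\delta(\zeta)>0$. The two-sided Oseledets theorem [27] gives some $\tilde Q$ and a solution $\psi$ with $\log|\psi(0,t)|=\delta t+o(|t|)$ as $t\to\pm\infty$. Since $\gamma=0$,
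$$\log|\psi(x,t)|=\log|\psi(0,t)|+o(|x|)$$
uniformly in $t$. So $M=e^{-2\delta t}\psi\psi^\perp$ solves (2.6) with $\lambda=2\delta$, and $\log|M(p)|=o(|p|)$.

The function $e^{-\varepsilon|p|}|M(p)|$ attains its maximum. Translating the maximum point to the origin and normalizing, we get solutions $M_\varepsilon$ with $|M_\varepsilon(0)|=1$ and $|M_\varepsilon(p)|\le e^{\varepsilon|p|}$. A subsequence converges, as $\varepsilon\to0$, to a nonzero bounded solution of (2.6) for some member of $\mathcal H$. Hence $2\delta\in\mathcal E$, and $2\delta\le\mu$ by (2.8). This proves (3.3).

As a check, take the focusing NLS plane wave of amplitude $q_0$. In the rotating frame $V=2\zeta U$. The non-real zeros of $\gamma$ are $\zeta=iy$ with $0<|y|\le q_0$, and there $\delta=2|y|\sqrt{q_0^2-y^2}$. So (3.3) returns the familiar rate $\mu=2q_0^2$.

In the focusing case, $U$ and $V$ are skew-Hermitian for real $\zeta$, so $\delta=0$ on the real axis. Eq. (3.3) then shows that only the non-real points with zero spatial Lyapunov exponent can cause exponential instability. If $\gamma>0$ off the real axis, then $\mu=0$, however large the non-real Lax spectrum may be.

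In the defocusing case, no ergodic hypothesis is needed: *$\mu=0$ for every bounded solution of every equation in the hierarchy.* Suppose $\mu>0$, and take $\psi$ as in (3.1) with $\lambda=\mu$. We have
$$\partial_x(|\psi_1|^2-|\psi_2|^2)=2\,\mathrm{Im}\,\zeta\,|\psi|^2.$$
If $\zeta$ were not real, the bounded function $\psi(\cdot,t)$ would be square integrable. Then $|\psi_1|^2-|\psi_2|^2$ would be monotone and integrable, hence zero, which forces $\psi=0$. So $\zeta$ is real, and $Y=\psi\psi^\dagger\sigma_3$ satisfies $D_xY=D_tY=0$.

Differentiating $Q_t=D_xV$ in $\zeta$ gives $D_tJ=D_xV_\zeta$. Therefore
$$-i\,\partial_t|\psi|^2=\partial_t\,\mathrm{tr}(JY)=\partial_x\,\mathrm{tr}(V_\zeta Y),\qquad |\mathrm{tr}(V_\zeta Y)|\le C|\psi|^2.$$
The integral $I(t)=\int e^{-\varepsilon|x|}|\psi|^2dx$ then satisfies $|I'|\le C\varepsilon I$. For $C\varepsilon<\mu$, this contradicts the bound $I(t)\le C_\varepsilon e^{\mu t}$ as $t\to-\infty$.

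## 4. Concluding remarks

We have shown that commutability with the recursion operator determines the unstable spectrum of a linearized AKNS equation even when the solution does not decay and no completeness relation is available. Up to sign, every admissible point of the spectrum is the exponent of a bounded squared eigenfunction on the hull. This justifies the squared-eigenfunction method of stability analysis for general bounded solutions, and it leads to the explicit formulas (2.24), (2.25), (3.2) and (3.3).

The completeness proved here is spectral. We have not obtained an expansion of an arbitrary perturbation, and the statement $\mu=0$ does not identify the rate of subexponential growth. For time-dependent solutions, the sign condition in (A) excludes some reductions, such as the mixed focusing-defocusing Manakov system, for which our proof of (2.16) fails. We have also treated only polynomial dispersion relations, and we have not treated the KdV hierarchy. The analytic part of the proof uses little beyond the identities (2.10)–(2.12) and the estimate (2.16), so we expect it to extend to other Lax pairs.
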